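\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}

\title{Necessary and Sufficient Conditions in the Higher Order Bohr-Mollerup Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marichal and Zena\"idi proved that the equation $f(x+1)-f(x)=g(x)$ has exactly one eventually $p$-convex solution, up to an additive constant, when $g$ is eventually $p$-concave and $\Delta^pg(n)\to 0$. We remove both hypotheses. To an arbitrary function $g$ and a half-line we attach an explicit number, which is nonnegative if and only if some solution is $p$-convex on that half-line, and zero if and only if exactly one is. This answers, at every order, a question of Webster. We also describe all the $p$-convex solutions, give a corrected Gauss limit that is valid in every case of uniqueness, and extend John's uniqueness theorems to all orders. Finally, we solve two versions of the problem at infinite order. In one of them, uniqueness holds up to the sharp growth rate $e^{2\pi x}$.

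\smallskip
\noindent\emph{2020 Mathematics Subject Classification.} 39B22, 39A06, 26A51.

\noindent\emph{Key words and phrases.} Difference equation, higher order convexity, Bohr-Mollerup's theorem, Webster's question, absolute monotonicity.
\end{abstract}

\section{Introduction}

Given a real function $g$ on $\R_+=(0,\infty)$, consider the equation $\Delta f=g$, that is,
$$
f(x+1)-f(x) ~=~ g(x),\qquad x>0.
$$
A solution can be chosen freely on $(0,1]$, so some further requirement is needed to select one. The model is the theorem of Bohr and Mollerup \cite{BM}: when $g(x)=\ln x$, the only convex solutions are the functions $c+\ln\Gamma(x)$. In what follows, a \emph{solution} is a function $f\colon\R_+\to\R$ such that $\Delta f=g$, and solutions are always counted up to an additive constant.

Let $p\in\N=\{0,1,\ldots\}$. A function $f$ is \emph{$p$-convex} on a set $E$ if its divided difference $f[y_0,\ldots,y_{p+1}]$ is nonnegative for all points $y_0<\cdots<y_{p+1}$ of $E$. It is \emph{$p$-concave} if $-f$ is $p$-convex. We write $\cK^p_+$ (resp.\ $\cK^p_-$) for the set of functions on $\R_+$ that are $p$-convex (resp.\ $p$-concave) on some half-line, and we set $\cK^p=\cK^p_+\cup\cK^p_-$. We write $\cD^p$ for the set of functions $g$ such that $\Delta^pg(n)\to 0$ along the integers. Finally, we set
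$$
f^p_n[g](x) ~=~ \sum_{k=1}^{n-1}g(k)-\sum_{k=0}^{n-1}g(x+k)+\sum_{j=1}^p\tbinom{x}{j}\Delta^{j-1}g(n).
$$

\begin{theorem}[{Marichal and Zena\"idi \cite[Theorems 1.4 and 1.5]{MZ}}]\label{thm:MZ}
Let $p\in\N$ and $g\in\cD^p$. Every solution $f$ lying in $\cK^p$ is given by the generalized Gauss limit
\begin{equation}\label{eq:Gauss}
f(x) ~=~ f(1)+\lim_{n\to\infty}f^p_n[g](x),\qquad x>0.
\end{equation}
If $g$ also lies in $\cK^p_-$ (resp.\ $\cK^p_+$), then there is a solution in $\cK^p_+$ (resp.\ $\cK^p_-$).
\end{theorem}

The case $p=0$ goes back to John \cite{John}, and the case $p=1$ to Krull \cite{Krull} and Webster \cite{Web}. Recent developments of the theory \cite{LM1,LM2,LMZ} still rest on the hypothesis $g\in\cD^p\cap\cK^p$, although it is known not to be necessary \cite[Proposition C.1]{MZ}. Webster \cite[p.~606]{Web} asked for the exact condition when $p=1$. His question was extended to every $p$, and left open, in \cite[Chapter 13 and Appendix C]{MZ}.
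\begin{quote}
\emph{For which functions $g$ does the equation $\Delta f=g$ have exactly one solution in $\cK^p_+$?}
\end{quote}
In this paper we answer this question, with no assumption on $g$. The answer uses the following quantity.

\begin{definition}[Margin]\label{de:margin}
A \emph{grid} is a set $X=\{x_0<x_1<\cdots\}\subset\R_+$ such that, for some integer $m\geq 1$, we have $x_{i+m}=x_i+1$ for all $i\in\N$. For such a grid we set
$$
d_i[g] ~=~ p!\,\big(g[x_{i+1},\ldots,x_{i+p+1}]-g[x_i,\ldots,x_{i+p}]\big),\qquad
s_{j,n} ~=~ \sum_{k=0}^{n-1}d_{j+km}[g],
$$
and
$$
\delta^p_X[g] ~=~ p!\,g[x_0,\ldots,x_p]+\sum_{j=0}^{m-1}\,\inf_{n\in\N}s_{j,n}.
$$
The \emph{margin of order $p$} of $g$ on an unbounded interval $I\subset\R_+$ is
$$
\delta^p_I[g] ~=~ \inf\{\delta^p_X[g] : \text{$X$ is a grid contained in $I$}\} ~\in~ [-\infty,\infty).
$$
\end{definition}

In our two main theorems, $p\in\N$, the function $g\colon\R_+\to\R$, and the unbounded interval $I\subset\R_+$ are arbitrary.

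\begin{theorem}[Existence]\label{thm:E}
The equation $\Delta f=g$ has a solution that is $p$-convex on $I$ if and only if $\delta^p_I[g]\geq 0$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:U}
The equation $\Delta f=g$ has exactly one solution that is $p$-convex on $I$ if and only if $\delta^p_I[g]=0$. It has exactly one solution in $\cK^p_+$ if and only if
\begin{equation}\label{eq:W}
\delta^p_{[a,\infty)}[g] ~=~ 0\qquad\text{for all sufficiently large $a$}.
\end{equation}
It has exactly one solution in $\cK^p$ if and only if $g$ or $-g$ satisfies \eqref{eq:W}.
\end{theorem}

The unique solution is obtained by adding an explicit correction to $f_n^p[g]$ (Theorem~\ref{thm:formula}). The margin can often be computed. Under the hypothesis that $g$ is $p$-concave on $I$, it equals $\lim_n\Delta^pg(n)$, which accounts for the existence part of Theorem~\ref{thm:MZ}. For $g$ of class $\cC^{p+1}$, we will show that
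\begin{equation}\label{eq:smooth}
\delta^p_{[a,\infty)}[g] ~=~ g^{(p)}(a)+\int_a^{a+1}\inf_{n\in\N}\,\sum_{k=0}^{n-1}g^{(p+1)}(t+k)\,dt.
\end{equation}
If some solution $f$ of class $\cC^{p+1}$ is known, the sum telescopes and we get
\begin{equation}\label{eq:smooth2}
\delta^p_{[a,\infty)}[g] ~=~ \int_a^{a+1}\inf_{n\in\N}f^{(p+1)}(t+n)\,dt.
\end{equation}
The next two examples lie outside the scope of Theorem~\ref{thm:MZ} at every order.

\begin{example}[A critical amplitude]\label{ex:sin}
Let $g(x)=\binom{x}{p}+c\sin x$ with $c\neq 0$, and set $\kappa=2\sin\frac12$. One solution is
$$
f(x) ~=~ \tbinom{x}{p+1}-\tfrac{c}{\kappa}\cos\big(x-\tfrac12\big).
$$
Since $\N$ is dense modulo $2\pi$, formula \eqref{eq:smooth2} gives the margin $1-|c|/\kappa$ for every $a$. Hence $\cK^p_+$ contains infinitely many solutions if $|c|<\kappa$, exactly one if $|c|=\kappa$, and none if $|c|>\kappa$.
\end{example}

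\begin{example}[Arbitrarily fast growth]\label{ex:fast}
Let $h\geq 0$ be continuous and increase to infinity. Choose $f$ with $f^{(p+1)}(x)=\exp(h(x)\sin 7x)$ and set $g=\Delta f$. The integrand in \eqref{eq:smooth2} is zero, so $f$ is the only solution in $\cK^p$. On the other hand, $\sin 7t\geq\frac12$ on a subset of $[x,x+1]$ of measure at least $2\pi/21$, so that $g^{(p)}(x)\geq\frac14e^{h(x)/2}$. Thus, uniqueness puts no bound on the growth of $g$.
\end{example}

\medskip\noindent\textbf{Outline of the paper.} Section~\ref{sec:2} solves the problem on a single grid. Section~\ref{sec:3} proves Theorems~\ref{thm:E} and \ref{thm:U} and describes all the $p$-convex solutions. Section~\ref{sec:4} computes the margin, finds the exact range of validity of \eqref{eq:Gauss}, and extends two theorems of John. Section~\ref{sec:5} deals with infinite order.

\medskip\noindent\textbf{Notation and basic definitions.} The letter $I$ always stands for an unbounded subinterval of $\R_+$. In Sections~\ref{sec:2}--\ref{sec:4} the order $p$ is fixed, and we write $\delta_X$ and $\delta_I$. Definition~\ref{de:margin} shows that
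\begin{equation}\label{eq:shift}
\delta_X\big[g-c\tbinom{x}{p}\big] ~=~ \delta_X[g]-c,\qquad c\in\R,
\end{equation}
and the same holds for $\delta_I$. For any integer $n\geq 1$ we set
$$
\rho_n[f](x) ~=~ f(n+x)-\sum_{j=0}^p\tbinom{x}{j}\Delta^jf(n).
$$
By telescoping, every solution satisfies (see \cite[Eq.~(3.3)]{MZ})
\begin{equation}\label{eq:rho}
f(x) ~=~ f(1)+f^p_n[g](x)+\rho_n[f](x),\qquad x>0.
\end{equation}
If $E\subset\R_+$ and $E+1\subset E$, then any function satisfying $\Delta f=g$ on $E$ extends to a solution, as one sees by treating each class modulo $1$ separately. We make such extensions without comment.

\section{Preliminaries}\label{sec:2}

In this section we collect some identities for divided differences on a grid and use them to interpret the number $\delta_X[g]$.

\subsection{Divided differences on a grid}

The following lemma is due to Popoviciu \cite{Pop}. We include its short proof.

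\begin{lemma}\label{lem:Pop}
Let $y_0<\cdots<y_r$ be points of a grid $X$. Then $f[y_0,\ldots,y_r]$ is a convex combination, with weights independent of $f$, of the numbers $f[x_i,\ldots,x_{i+r}]$ for which $y_0\leq x_i$ and $x_{i+r}\leq y_r$.
\end{lemma}

\begin{proof}
There is nothing to prove if the $y_j$ are consecutive in $X$. Otherwise, pick $t\in X\cap(y_0,y_r)$ distinct from them. The recurrence for divided differences gives
$$
(y_r-y_0)f[y_0,\ldots,y_r] ~=~ (t-y_0)f[y_0,\ldots,y_{r-1},t]+(y_r-t)f[y_1,\ldots,y_r,t].
$$
Each system on the right spans fewer points of $X$, and we conclude by induction.
\end{proof}

For $i\in\N$, let $\phi_i(x)=\frac{1}{p!}(x-x_{i+1})\cdots(x-x_{i+p})$ if $x>x_{i+p}$, and $\phi_i(x)=0$ otherwise. The polynomial expression is valid at every $x_j$ with $j>i$. Hence $p!\,\phi_i[x_j,\ldots,x_{j+p}]$ equals $0$ for $j\leq i$ and $1$ for $j>i$. In particular,
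\begin{equation}\label{eq:dual}
d_i[\phi_i] ~=~ 1\qquad\text{and}\qquad d_j[\phi_i] ~=~ 0\quad\text{for $j\neq i$}.
\end{equation}

\begin{lemma}\label{lem:alpha}
Let $y_0<\cdots<y_{p+1}$ be points of a grid $X$. There are numbers $\alpha_i\in[0,1]$, equal to zero unless $y_0\leq x_i<y_{p+1}$, such that every function $f$ satisfies
$$
p!\,(y_{p+1}-y_0)\,f[y_0,\ldots,y_{p+1}] ~=~ \sum_i\alpha_i\,d_i[f].
$$
In particular, $f$ is $p$-convex on $X$ if and only if $d_i[f]\geq 0$ for all $i$.
\end{lemma}

\begin{proof}
Since $d_i[f]=p!\,(x_{i+p+1}-x_i)f[x_i,\ldots,x_{i+p+1}]$, Lemma~\ref{lem:Pop} with $r=p+1$ gives everything except the bound $\alpha_i\leq 1$. Taking $f=\phi_i$, we get
$$
\alpha_i ~=~ p!\,\phi_i[y_1,\ldots,y_{p+1}]-p!\,\phi_i[y_0,\ldots,y_p].
$$
Both terms lie in $[0,1]$ by Lemma~\ref{lem:Pop} with $r=p$.
\end{proof}

Since $x_{i+m}=x_i+1$, two telescoping sums give, for any function $f$,
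\begin{eqnarray}
d_{i+nm}[f] &=& d_i[f]+\sum_{k=0}^{n-1}d_{i+km}[\Delta f],\label{eq:t1}\\
\sum_{j=i}^{i+m-1}d_j[f] &=& p!\,(\Delta f)[x_i,\ldots,x_{i+p}].\label{eq:t2}
\end{eqnarray}
If the sequence $i\mapsto d_i[u]$ is $m$-periodic, then \eqref{eq:t2} and Lemma~\ref{lem:Pop} show that all the divided differences of $\Delta u$ at $p+1$ points of $X$ are equal. In that case,
\begin{equation}\label{eq:t3}
\Delta^{p+1}u(x) ~=~ \sum_{j=0}^{m-1}d_j[u],\qquad x\in X.
\end{equation}

\subsection{A key lemma}

For a given grid, we set
$$
\lambda_i[f] ~=~ \inf\{d_k[f] : k\in\N,~k\equiv i ~(\mathrm{mod}~m)\}.
$$

\begin{lemma}\label{lem:key}
Let $X$ be a grid. The following assertions hold.
\begin{enumerate}
\item[(a)] Every solution $f$ satisfies $\sum_{j=0}^{m-1}\lambda_j[f]=\delta_X[g]$.
\item[(b)] Some solution is $p$-convex on $X$ if and only if $\delta_X[g]\geq 0$.
\item[(c)] If $Y$ is a grid containing $X$, then $\delta_Y[g]\leq\delta_X[g]$.
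\end{enumerate}
\end{lemma}

\begin{proof}
For $0\leq j<m$, identity \eqref{eq:t1} gives $\lambda_j[f]=d_j[f]+\inf_ns_{j,n}$. Summing over $j$ and using \eqref{eq:t2}, we obtain (a), and hence also the necessity in (b).

For the sufficiency, consider the linear map $\omega\mapsto(d_0[\omega],\ldots,d_{m-1}[\omega])$ on the $m$-dimensional space of $1$-periodic functions on $X$. By \eqref{eq:t2}, its range lies in the hyperplane of vectors with zero sum. If $\omega$ is in its kernel, then $d_i[\omega]=0$ for all $i$ by \eqref{eq:t1}. Lemma~\ref{lem:alpha} then shows that $\omega$ agrees on $X$ with a polynomial, so it is constant. The range is therefore the whole hyperplane.

Suppose that $\delta_X[g]\geq 0$ and let $f$ be any solution. By (a), the numbers $\lambda_j[f]$ are finite and we can choose $\omega$ so that
$$
d_j[\omega] ~=~ \tfrac1m\,\delta_X[g]-\lambda_j[f],\qquad 0\leq j<m.
$$
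Then $d_i[f+\omega]\geq 0$ for all $i$, which proves (b).

Finally, let $c\leq\delta_Y[g]$ be a real number. By (b) and \eqref{eq:shift}, the equation $\Delta f=g-c\binom{x}{p}$ has a solution that is $p$-convex on $Y$, hence on $X$. Thus $c\leq\delta_X[g]$, which proves (c).
\end{proof}

Every nonempty finite set $S\subset I$ lies in the grid $(S+\Z)\cap[\min S,\infty)$, which is contained in $I$. It follows that the grids contained in $I$ are directed by inclusion. By assertion (c), $\delta_I[g]$ is the decreasing limit of $\delta_X[g]$ along this directed set.

\section{Uniqueness and existence results}\label{sec:3}

We now pass from grids to half-lines and prove sharper forms of our main theorems.

\subsection{Main results}

For any grid $X$ such that $\delta_X[g]>-\infty$, define
$$
F_X ~=~ \sum_{j=0}^{m-1}\,\sum_{n=0}^{\infty}\Big(s_{j,n}-\inf_{k\in\N}s_{j,k}\Big)\,\phi_{j+nm}.
$$
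The sum is finite at each point, and $F_X$ depends only on $g$ and $X$.

\begin{theorem}[Uniqueness and corrected Gauss limit]\label{thm:formula}
Let $f$ be a solution that is $p$-convex on $I$, let $n\in I$ be an integer, and let $x>0$. For every grid $X\subset I$ containing $n$ and $n+x$, we have
$$
\big|f(x)-f(1)-f^p_n[g](x)-\rho_n[F_X](x)\big| ~\leq~ \lceil x\rceil\,\big|\tbinom{x-1}{p}\big|\,\delta_X[g].
$$
In particular, if $\delta_I[g]=0$, then $f$ is unique and
$$
f(x) ~=~ f(1)+f^p_n[g](x)+\lim_X\,\rho_n[F_X](x),
$$
where the limit is taken along the grids contained in $I$.
\end{theorem}

\begin{proof}
Set $u=f-F_X$. By \eqref{eq:rho}, the quantity to be bounded is $|\rho_n[u](x)|$. By \eqref{eq:dual} and \eqref{eq:t1}, we have $d_i[u]=\lambda_i[f]\geq 0$ for all $i$. Hence $u$ is $p$-convex on $X$. Moreover, $\Delta^{p+1}u=\delta_X[g]$ on $X$ by \eqref{eq:t3} and Lemma~\ref{lem:key}(a).

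If $x\in\{1,\ldots,p\}$, then $\rho_n[u](x)=0$. Otherwise, the formula for the interpolation error gives
$$
\rho_n[u](x) ~=~ \tbinom{x-1}{p}\,p!\,\big(u[n+x,n+1,\ldots,n+p]-u[n,n+1,\ldots,n+p]\big).
$$
By $p$-convexity, a divided difference of $u$ at $p+1$ distinct points of $X$ does not decrease when one point is increased. In particular, the expression in parentheses is nonnegative. Set $k=\lceil x\rceil$. We can raise the points $n+x,n+1,\ldots,n+p$ one at a time, the largest first, to $n+k+p,\ldots,n+k$. Therefore
$$
|\rho_n[u](x)| ~\leq~ \big|\tbinom{x-1}{p}\big|\,\big(\Delta^pu(n+k)-\Delta^pu(n)\big) ~=~ k\,\big|\tbinom{x-1}{p}\big|\,\delta_X[g].\qedhere
$$
\end{proof}

For the existence we use a compactness argument.

\begin{lemma}\label{lem:compact}
Let $\mathcal{X}$ be a nonempty family of grids, directed by inclusion, such that $\delta_X[g]\geq 0$ for all $X\in\mathcal{X}$. Then some solution is $p$-convex on the union $E$ of these grids.
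\end{lemma}

\begin{proof}
Fix $b\in E$. We may keep only the grids that contain $b$, as this does not change $E$. For each of them, Lemma~\ref{lem:key}(b) provides a solution $f_X$ that is $p$-convex on $X$ and vanishes at $b$. Its values on $(b+\Z)\cap\R_+$ do not depend on $X$.

Let $y\in E\setminus(b+\Z)$, and choose integers $k\geq 0$ and $\ell\geq p$ such that $b+\ell<y+k<b+\ell+1$. For $\nu=0,1$, let $P_\nu$ be the polynomial of degree at most $p$ that interpolates $f_X$ at $b+\ell-p+\nu,\ldots,b+\ell+\nu$. These two polynomials do not depend on $X$. Whenever $y\in X$, the sign of the interpolation error gives
$$
P_0(y+k) ~\leq~ f_X(y+k) ~\leq~ P_1(y+k).
$$
The difference $f_X(y+k)-f_X(y)$ does not depend on $X$ either. Thus, for each $y\in E$, there is a compact interval $J_y$ containing $f_X(y)$ for all $X\ni y$.

Let $C_X$ be the set of functions in $\prod_{y\in E}J_y$ that are $p$-convex on $X$ and satisfy $\Delta f=g$ on $X$. These sets are closed and nonempty, and $C_Y\subset C_X$ when $X\subset Y$. By Tychonoff's theorem, they have a common element. It has the required properties, since every finite subset of $E$ lies in one of the grids.
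\end{proof}

\begin{theorem}[Existence and description of the solutions]\label{thm:all}
Set $\delta=\delta_I[g]$. The following assertions hold.
\begin{enumerate}
\item[(a)] Some solution is $p$-convex on $I$ if and only if $\delta\geq 0$.
\item[(b)] Suppose that $\delta\geq 0$. Up to a constant, exactly one function $f_*$ is $p$-convex on $I$ and satisfies $\Delta f_*=g-\delta\binom{x}{p}$. The solutions to $\Delta f=g$ that are $p$-convex on $I$ are precisely the functions $f_*+u$, where $u$ is $p$-convex on $I$ and $\Delta u=\delta\binom{x}{p}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (a) follows from Lemmas~\ref{lem:key}(b) and \ref{lem:compact}. By \eqref{eq:shift}, the function $g_*=g-\delta\binom{x}{p}$ has zero margin on $I$. Hence $f_*$ exists by (a) and is unique by Theorem~\ref{thm:formula}. Each function $f_*+u$ as in (b) is clearly a solution that is $p$-convex on $I$.

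Conversely, let $f$ be such a solution and set $u=f-f_*$, so that $\Delta u=\delta\binom{x}{p}$. Let $y_0<\cdots<y_{p+1}$ be points of $I$, and let $X\subset I$ be any grid containing them. By \eqref{eq:t1}, the sequence $i\mapsto d_i[u]$ is $m$-periodic. Since $d_k[u]\geq-d_k[f_*]$ for all $k$, it follows that $d_i[u]\geq-\lambda_i[f_*]$. The numbers $\lambda_0[f_*],\ldots,\lambda_{m-1}[f_*]$ are nonnegative and their sum is $\delta_X[g_*]$. Lemma~\ref{lem:alpha} now yields
$$
p!\,(y_{p+1}-y_0)\,u[y_0,\ldots,y_{p+1}] ~\geq~ -\lceil y_{p+1}-y_0\rceil\,\delta_X[g_*].
$$
The right side tends to zero as $X$ increases. Hence $u$ is $p$-convex on $I$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:E} and \ref{thm:U}]
Theorem~\ref{thm:E} is Theorem~\ref{thm:all}(a). If $\delta=\delta_I[g]$ is zero, the solution is unique by Theorem~\ref{thm:formula}. If $\delta>0$, then all the solutions
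$$
f_*(x)+\delta\tbinom{x}{p+1}+\tau\sin(2\pi x),\qquad |\tau|\leq\delta\,(2\pi)^{-p-1},
$$
are $p$-convex on $I$. This proves the first statement of Theorem~\ref{thm:U}. The second follows, because any two functions in $\cK^p_+$ are both $p$-convex on $[a,\infty)$ for all large $a$.

For the third, suppose that $f\in\cK^p_+$ and $\varphi\in\cK^p_-$ are solutions. Then $f-\varphi$ lies in $\cK^p_+$ and $\Delta(f-\varphi)=0$. As the zero function has zero margin, $f-\varphi$ is constant. Thus the solutions lying in $\cK^p$ are either all in $\cK^p_+$ or all in $\cK^p_-$, and we apply the second statement to $g$ and $-g$.
\end{proof}

\subsection{Historical notes}

The closest earlier work is \cite[Appendix C]{MZ}. There, $g\in\cD^p$ is found to be necessary for uniqueness under an additional monotonicity assumption. We have taken from that argument the ideas of subtracting a multiple of $\binom{x}{p}$ and of adding a small sine. The estimate of $\rho_n[u]$ in Theorem~\ref{thm:formula} adapts \cite[Lemma 2.7]{MZ} to grids. Expressing the least nonnegative solution of a recurrence through an extremum of partial sums, as we do in $F_X$, is a familiar device in queueing theory; see Loynes \cite{Loy}. For other work related to the orders $p\leq 2$, see Hooshmand \cite{Hoo} and Rajba \cite{Raj}. The older literature, including Kuczma's results for general $p$, is reviewed in \cite[Section 3.3]{MZ}.

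\section{Interpretations of the margin}\label{sec:4}

In this section we simplify the margin under various assumptions on $g$ and derive some consequences.

\subsection{Continuous and differentiable functions}

When $p\geq 1$, a solution can lie in $\cK^p$ only if $g$ is eventually continuous. For such functions, a single sequence of grids suffices. We let $\Delta_{[h]}$ denote the forward difference with step $h$.

\begin{proposition}
If $g$ is right-continuous on $I=[a,\infty)$, then $\delta_I[g]$ is the decreasing limit, as $m$ runs through the powers of $2$, of
\begin{equation}\label{eq:unif}
m^p\bigg(\Delta_{[1/m]}^pg(a)+\sum_{j=0}^{m-1}\,\inf_{n\in\N}\,\sum_{k=0}^{n-1}\Delta_{[1/m]}^{p+1}g\Big(a+k+\frac jm\Big)\bigg).
\end{equation}
\end{proposition}

\begin{proof}
Expression \eqref{eq:unif} is $\delta_X[g]$ for $X=a+\frac1m\N$. By Lemma~\ref{lem:key}(c), it decreases to some $L\geq\delta_I[g]$. To prove the reverse inequality we may assume that $L$ is finite, and then that $L=0$ by \eqref{eq:shift}. Lemma~\ref{lem:compact} gives a solution $f$ that is $p$-convex on the union $E$ of these grids, a dense subset of $I$.

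Fix $x\geq a$ and distinct points $z_1,\ldots,z_p\in E$ larger than $x+1$. The map $y\mapsto f[y,z_1,\ldots,z_p]$ is increasing on $E\cap[a,x+1]$, and $a\in E$. Hence this map has a finite right limit at $x$ along $E$, and therefore so has $f$. Denote the latter limit by $f^+(x)$. Passing to the limit, we see that $f^+$ is $p$-convex on $I$ and that $\Delta f^+=g$ on $I$. Thus $\delta_I[g]\geq 0$ by Theorem~\ref{thm:E}.
\end{proof}

\begin{proposition}
Let $g$ be of class $\cC^{p+1}$ on $I=[a,\infty)$ and set $S_n(t)=\sum_{k=0}^{n-1}g^{(p+1)}(t+k)$. Then formula \eqref{eq:smooth} holds. If $\delta_I[g]=0$, then the solution $f$ that is $p$-convex on $I$ has a locally absolutely continuous $p$th derivative on $I$, and
$$
f^{(p+1)}(t) ~=~ -\inf_{n\in\N}S_n(t)\qquad\text{for almost all $t\in[a,a+1]$}.
$$
\end{proposition}

\begin{proof}
Let $L$ be the right side of \eqref{eq:smooth}. For any $m$ and $N$, restricting the infima in \eqref{eq:unif} to $n\leq N$ gives an upper bound for $\delta_I[g]$. As $m\to\infty$, the functions $m^{p+1}\Delta_{[1/m]}^{p+1}g$ converge to $g^{(p+1)}$ uniformly on compact subsets of $I$. The sum over $j$ then becomes a Riemann sum, and we get
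$$
\delta_I[g] ~\leq~ g^{(p)}(a)+\int_a^{a+1}\min_{n\leq N}S_n(t)\,dt.
$$
By monotone convergence, $\delta_I[g]\leq L$.

For the reverse inequality, we may again assume that $L=0$. Set
$$
w(t+n) ~=~ S_n(t)-\inf_{k\in\N}S_k(t),\qquad a\leq t<a+1,\quad n\in\N.
$$
Then $w\geq 0$ and $\int_a^{a+1}w=g^{(p)}(a)$. Hence $w$ is locally integrable on $I$, and $\Delta w=g^{(p+1)}$ almost everywhere. It follows that $\int_x^{x+1}w=g^{(p)}(x)$ for all $x\geq a$. The function
$$
F(x) ~=~ \int_a^x\frac{(x-t)^p}{p!}\,w(t)\,dt
$$
is $p$-convex on $I$ and satisfies $(\Delta F)^{(p)}=g^{(p)}$. Adding to $F$ a suitable polynomial of degree at most $p$, we obtain a solution that is $p$-convex on $I$. Thus $\delta_I[g]\geq 0$. The last statement follows from this construction and Theorem~\ref{thm:U}.
\end{proof}

\subsection{The range of validity of Gauss' limit}

Consider the following condition, which clearly holds when $g$ is $p$-concave on $I$:
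\begin{equation}\label{eq:T}
\limsup_{n\to\infty}\,\sum_{k=0}^{n-1}g[y_0+k,\ldots,y_{p+1}+k] ~\leq~ 0\qquad\text{for all $y_0<\cdots<y_{p+1}$ in $I$}.
\end{equation}

\begin{proposition}\label{prop:T}
If \eqref{eq:T} holds, then $\Delta^pg(n)\to\delta_I[g]$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Let $f$ be any solution and let $X\subset I$ be a grid containing an integer $N$. By \eqref{eq:t1} and \eqref{eq:T}, we have $\limsup_nd_{i+nm}[f]\leq d_i[f]$ for every $i$. The left side depends only on $i$ modulo $m$. Hence $d_{i+nm}[f]\to\lambda_i[f]$ as $n\to\infty$.

Applying Lemma~\ref{lem:alpha} to the points $N,N+1,\ldots,N+p+1$ and to the function $f(\,\cdot+n)$, we obtain
$$
\Delta^pg(N+n) ~=~ \Delta^{p+1}f(N+n) ~=~ \sum_i\alpha_i\,d_{i+nm}[f].
$$
Applying it instead to $u=\sum_{k\geq 0}\phi_{j+km}$ with $0\leq j<m$, and using \eqref{eq:t3}, we see that the $\alpha_i$ add up to $1$ over each class modulo $m$. Therefore $\Delta^pg(N+n)$ tends to $\sum_{j<m}\lambda_j[f]=\delta_X[g]$. This proves the result, since every grid in $I$ can be enlarged within $I$ to contain an integer.
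\end{proof}

We can now identify the functions for which the whole conclusion of Theorem~\ref{thm:MZ} holds, including the uncorrected limit.

\begin{corollary}\label{cor:Gauss}
There is a solution in $\cK^p_+$ that satisfies \eqref{eq:Gauss} if and only if $g$ lies in $\cD^p$ and satisfies \eqref{eq:T} on some half-line $I$. This solution is then the only one in $\cK^p$.
\end{corollary}

\begin{proof}
Under these conditions, $\delta_I[g]=0$ by Proposition~\ref{prop:T}. A solution in $\cK^p_+$ then exists by Theorem~\ref{thm:E}, and Theorem~\ref{thm:MZ} gives \eqref{eq:Gauss} and the uniqueness.

Conversely, suppose that a solution $f$ is $p$-convex on $I$ and satisfies \eqref{eq:Gauss}. By \eqref{eq:rho}, we have $\Delta^pg(n)=\rho_n[f](p+1)\to 0$. Taking divided differences in \eqref{eq:Gauss}, we see that the sum in \eqref{eq:T} tends to $-f[y_0,\ldots,y_{p+1}]\leq 0$.
\end{proof}

\begin{example}[A perturbed logarithm]
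Let $p=1$ and $g(x)=\ln x+c\,x^{-1}\sin x$, with $c\neq 0$. This function lies in $\cD^1$ but not in $\cK^1$. Summation by parts shows that $\sum_kg''(x+k)$ converges uniformly on $[1,\infty)$ and that, with $\kappa=2\sin\frac12$,
$$
\sum_{k=0}^{\infty}g''(x+k) ~=~ -\frac1x\Big(1+\frac{c}{\kappa}\cos\big(x-\tfrac12\big)\Big)+O(x^{-2}).
$$
If $|c|<\kappa$, then \eqref{eq:T} holds on some half-line, so there is exactly one eventually convex solution, and it is given by \eqref{eq:Gauss}. If $|c|>\kappa$, then \eqref{eq:T} fails on every half-line for both $g$ and $-g$. By Theorem~\ref{thm:MZ} and Corollary~\ref{cor:Gauss}, no solution then lies in $\cK^1$.
\end{example}

\subsection{John's theorems at every order}

John \cite{John} proved that there is at most one increasing solution if $\inf g=0$, and at most one convex solution if $\liminf_{x\to\infty}g(x)/x=0$. Higher order versions are requested at the end of \cite[Appendix C]{MZ}. The next corollary provides them.

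\begin{corollary}\label{cor:John}
If more than one solution is $p$-convex on $I$, then
$$
p!\,g[y_0,\ldots,y_p] ~\geq~ \delta_I[g] ~>~ 0\qquad\text{for all $y_0<\cdots<y_p$ in $I$}.
$$
Consequently, there is at most one solution in $\cK^p$ if
$$
\liminf_{x\to\infty}\,\frac{|g(x)|}{x^p} ~=~ 0\qquad\text{or}\qquad\liminf_{x\to\infty}\,|\Delta^pg(x)| ~=~ 0.
$$
\end{corollary}

\begin{proof}
Theorems~\ref{thm:E} and \ref{thm:U} give $\delta=\delta_I[g]>0$. On any grid $X\subset I$, identity \eqref{eq:t2} and Lemma~\ref{lem:key}(a) show that $p!\,g[x_i,\ldots,x_{i+p}]\geq\delta_X[g]\geq\delta$. The first statement then follows from Lemma~\ref{lem:Pop}.

In particular, $\Delta^pg\geq\delta$ on $I$. Fixing $y_0,\ldots,y_{p-1}$ and letting $y_p\to\infty$, we also get $\liminf_{x\to\infty}g(x)/x^p\geq\delta/p!$. To conclude, recall that the solutions in $\cK^p$ are either all in $\cK^p_+$ or all in $\cK^p_-$, and negate $g$ if necessary.
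\end{proof}

The function $\varepsilon\binom{x}{p}$ has margin $\varepsilon$, so neither lower limit can be allowed to be merely small. Examples~\ref{ex:sin} and \ref{ex:fast} show that neither condition is necessary.

\section{Convexity of infinite order}\label{sec:5}

One may ask a solution to be convex or concave of all orders, on half-lines that either depend on the order or do not. We treat the first case in general, and the second one for solutions that are convex of all orders.

We use the following facts from \cite[Lemma 2.6 and Proposition 4.7]{MZ}. We have $\cK^{r+1}\subset\cK^r$, and $\Delta$ maps $\cK^{r+1}$ into $\cK^r$. A function that is $(r+1)$-convex on an open interval is of class $\cC^r$ there, and its $r$th derivative is convex.

\subsection{Half-lines depending on the order}

Set $\cK^\infty=\bigcap_{p\geq 0}\cK^p$. For this class, the hypotheses of Marichal and Zena\"idi turn out to be necessary.

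\begin{theorem}
Let $g\colon\R_+\to\R$. The following assertions hold.
\begin{enumerate}
\item[(a)] There is a solution in $\cK^\infty$ if and only if, for each $p\in\N$, we have $\delta^p_I[g]\geq 0$ or $\delta^p_I[-g]\geq 0$ for some $I$.
\item[(b)] There is exactly one solution in $\cK^\infty$ if and only if $g\in\cD^q\cap\cK^\infty$ for some $q\in\N$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:E}, the condition in (a) means that for each $r\in\N$ there is a solution $h_r\in\cK^{r+1}$. It is therefore necessary. Assume that it holds. There are two cases.

Suppose first that $g\in\cD^q$ for some $q$. There is at most one solution in $\cK^q$, so the functions $h_r$ with $r\geq q$ differ by constants. Hence there is exactly one solution in $\cK^\infty$.

Suppose now that $g$ lies in no $\cD^q$. The function $h_r^{(r)}$ is eventually convex or concave, so it has a limit in $[-\infty,\infty]$. If this limit were finite, then $\Delta^rh_r(n)$ would converge by the mean value theorem, and $g$ would lie in $\cD^r$. Hence the limit is infinite. The function $h_{r+1}-h_r$ is $1$-periodic and of class $\cC^r$. We can therefore choose a $1$-periodic trigonometric polynomial $T_r$ such that $h_{r+1}-h_r-T_r$ and its first $r$ derivatives are bounded by $2^{-r}$. Then
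$$
f ~=~ h_0+\sum_{r=0}^{\infty}(h_{r+1}-h_r-T_r)
$$
is a solution, and $f-h_r$ is $1$-periodic and of class $\cC^r$ for every $r$. It follows that each $f^{(r)}$ exists on a half-line and tends to $\infty$ or to $-\infty$. Thus both $f$ and $f+\sin(2\pi x)$ lie in $\cK^\infty$.

This proves (a). It also shows that a solution in $\cK^\infty$, when it exists, is unique if and only if $g$ lies in some $\cD^q$. Its existence implies that $g\in\cK^\infty$. Conversely, if $g\in\cD^q\cap\cK^\infty$, then Theorem~\ref{thm:MZ} gives a solution in $\cK^p$ for every $p\geq q$, so that (a) applies. This proves (b).
\end{proof}

\subsection{A common half-line}

Let $\cA$ be the set of functions on $\R_+$ that are $p$-convex for all $p\in\N$ on one and the same half-line. Equivalently, $f\in\cA$ if $f'$ is \emph{absolutely monotone} on some open half-line, that is, if $f'$ and all its derivatives exist and are nonnegative there. By a theorem of Bernstein, a function that is absolutely monotone on an open half-line containing $a$ is the sum of its Taylor series at $a$ on $[a,\infty)$; see, e.g., \cite[Section 2]{LMZ}.

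The existence criterion below uses the duality argument of M.~Riesz for moment problems. The constant $2\pi$ is the one that occurs in N\"orlund's theory \cite{Nor} of analytic solutions of exponential type. We write $D$ for the derivative operator.

\begin{theorem}\label{thm:AM}
Let $g\colon\R_+\to\R$. The following assertions hold.
\begin{enumerate}
\item[(a)] There is a solution in $\cA$ if and only if, for some $a>0$, the function $g$ is absolutely monotone on an open half-line containing $a$, and $Y(D)g(a)\geq 0$ for every real polynomial $Y$ such that $(e^t-1)Y(t)$ has nonnegative Taylor coefficients at $0$.
\item[(b)] Suppose that there is a solution in $\cA$. It is unique if and only if
$$
\inf_{k\in\N}\,\frac{g^{(k)}(x)}{(2\pi)^k} ~=~ 0\qquad\text{for all sufficiently large $x$}.
$$
In particular, it is unique if $\liminf_{x\to\infty}e^{-2\pi x}g(x)=0$.
\end{enumerate}
\end{theorem}

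\begin{proof}
Set $v_j(k)=1/(k-j)!$ for $k>j$, and $v_j(k)=0$ otherwise. If $Y(t)=\sum_jy_jt^j$, then the coefficient of $t^k$ in $(e^t-1)Y(t)$ is $\sum_jy_jv_j(k)$.

Let $f$ be a solution such that $f'$ is absolutely monotone on an open half-line containing $a$. Then $g(x)=\int_x^{x+1}f'$ is absolutely monotone there, and Bernstein's theorem gives $g^{(j)}(a)=\sum_{k\geq 1}f^{(k)}(a)\,v_j(k)$. The condition in (a) follows.

Conversely, assume this condition and set $c_j=g^{(j)}(a)$. For each $N\geq 1$, the separation theorem shows that $(c_0,\ldots,c_N)$ lies in the closed convex cone generated by the vectors $(v_0(k),\ldots,v_N(k))$, $k\geq 1$. Hence there are numbers $b^N_k\geq 0$, finitely many of them nonzero, such that
$$
\Big|\sum_{k\geq 1}b^N_kv_j(k)-c_j\Big| ~\leq~ \frac1N\,,\qquad 0\leq j\leq N.
$$
Since $b^N_k\leq k!\,(c_0+1)$, we can pass to a subsequence along which $b^N_k\to b_k$ for every $k$. For $k\geq j+2$ we have $v_j(k)=v_{j+1}(k)/(k-j)$, and therefore
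$$
\sum_{k\geq K}b^N_kv_j(k) ~\leq~ \frac{c_{j+1}+1}{K-j}\,,\qquad N>j,\quad K\geq j+2.
$$
The tails are thus uniformly small, and $\sum_kb_kv_j(k)=c_j$ for all $j$. For $x\geq a$, set $f(x)=\sum_{k\geq 1}b_k(x-a)^k/k!\in[0,\infty]$. Rearranging nonnegative terms and using Bernstein's theorem, we obtain
$$
f(x+1) ~=~ f(x)+\sum_{j=0}^{\infty}c_j\frac{(x-a)^j}{j!} ~=~ f(x)+g(x).
$$
As $f(a)=0$, each $f(a+n)$ is finite, so the power series converges everywhere. It yields a solution in $\cA$, and (a) is proved.

Let us now prove (b). Suppose that two solutions $f,\varphi\in\cA$ differ by a nonconstant function $\omega$. This function is smooth and $1$-periodic, so it has a nonzero Fourier coefficient $\hat\omega(\ell)$ with $\ell\neq 0$. For all $x$ in some half-line and all $k\in\N$, we have
$$
(2\pi)^{k+1}|\hat\omega(\ell)| ~\leq~ \int_x^{x+1}|\omega^{(k+1)}| ~\leq~ \int_x^{x+1}\big(f^{(k+1)}+\varphi^{(k+1)}\big) ~=~ 2\,g^{(k)}(x).
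$$
Hence the condition in (b) fails.

Conversely, let $f\in\cA$ be a solution and suppose that this condition fails. Then there are $\varepsilon>0$ and a point $b$, in an open half-line where $f'$ is absolutely monotone, such that $g^{(k)}(b)\geq\varepsilon(2\pi)^{k+1}$ for all $k$. For $x\geq b+1$ we have
$$
f^{(k+1)}(x) ~\geq~ \int_b^{b+1}f^{(k+1)} ~=~ g^{(k)}(b).
$$
Thus $f+\varepsilon\sin(2\pi x)$ is a second solution in $\cA$. In this case the Taylor series at $b$ gives $g(x)\geq 2\pi\varepsilon\,e^{2\pi(x-b)}$ for $x\geq b$, which proves the last statement.
\end{proof}

\begin{example}[Exponential functions]
For $g(x)=e^{cx}$ with $c>0$, the solution $e^{cx}/(e^c-1)$ lies in $\cA$. By Theorem~\ref{thm:AM}, it is the only one if and only if $c<2\pi$, so the growth condition is sharp. In particular, $2^x$ is the only solution in $\cA$ to the equation $\Delta f(x)=2^x$, although this equation has infinitely many solutions in $\cK^\infty$.
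\end{example}

\section{Conclusion}

At each finite order, the sign of one number decides whether the equation $\Delta f=g$ has no $p$-convex solution on a given half-line, exactly one, or infinitely many. This also separates the roles of the two classical hypotheses: $p$-concavity makes the margin equal to $\lim_n\Delta^pg(n)$, and the asymptotic condition makes this limit zero. We have not examined which of the other analogues of properties of the gamma function found in \cite{MZ}, such as the Stirling and multiplication formulas, extend to all the functions satisfying \eqref{eq:W}.

\begin{thebibliography}{99}

\bibitem{BM} H.~Bohr and J.~Mollerup. \emph{L{\ae}rebog i matematisk Analyse}, vol.~III. Jul.\ Gjellerups Forlag, Copenhagen, 1922.

\bibitem{Hoo} M.~H.~Hooshmand. Remarks on the functional equation $f(x+1)=g(x)f(x)$ and a uniqueness theorem for the gamma function. arXiv:2110.00040, 2021.

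\bibitem{John} F.~John. Special solutions of certain difference equations. \emph{Acta Math.} 71:175--189, 1939.

\bibitem{Krull} W.~Krull. Bemerkungen zur Differenzengleichung $g(x+1)-g(x)=\varphi(x)$. \emph{Math. Nachr.} 1:365--376, 1948.

\bibitem{LM1} T.~Lamby and J.-L.~Marichal. Repeated principal indefinite summation. arXiv:2602.23025, 2026.

\bibitem{LM2} T.~Lamby and J.-L.~Marichal. Principal indefinite sums vanishing at infinity. arXiv:2612.25380, 2026.

\bibitem{LMZ} T.~Lamby, J.-L.~Marichal, and N.~Zena\"idi. Newton series representation of completely monotone functions. arXiv:2510.11577, 2025.

\bibitem{Loy} R.~M.~Loynes. The stability of a queue with non-independent inter-arrival and service times. \emph{Proc. Cambridge Philos. Soc.} 58:497--520, 1962.

\bibitem{MZ} J.-L.~Marichal and N.~Zena\"idi. \emph{A Generalization of Bohr-Mollerup's Theorem for Higher Order Convex Functions}. Developments in Mathematics, vol.~70. Springer, Cham, 2022. arXiv:2009.14742.

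\bibitem{Nor} N.~E.~N\"orlund. \emph{Vorlesungen \"uber Differenzenrechnung}. Springer, Berlin, 1924.

\bibitem{Pop} T.~Popoviciu. Sur quelques propri\'et\'es des fonctions d'une ou de deux variables r\'eelles. \emph{Mathematica (Cluj)} 8:1--85, 1934.

\bibitem{Raj} T.~Rajba. On functions with monotonic differences. \emph{Ann. Math. Sil.} 38(1):93--110, 2024.

\bibitem{Web} R.~Webster. Log-convex solutions to the functional equation $f(x+1)=g(x)f(x)$: $\Gamma$-type functions. \emph{J. Math. Anal. Appl.} 209:605--623, 1997.

\end{thebibliography}

\end{document}
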